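\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Symbolic Rees algebras]{Symbolic Rees algebras of space monomial primes
of a given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a field of characteristic $0$, we prove that all space monomial primes of
degree $a$ have Noetherian symbolic Rees algebras if and only if
$a\in\{1,2,3,4,6\}$. In every other degree, including the open case $8$, finite
generation fails for a positive proportion of the primes. For $a=5$ and $a=8$ we
decide whether $R_s(\gp_K(a,b,c))$ is Noetherian whenever $c/b$ avoids a few short
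explicit intervals. For example, $R_s(\gp_K(5,56,83))$ and $R_s(\gp_K(8,41,117))$
are not Noetherian.
\end{abstract}

\section{Introduction}

Let $Q$ be a prime ideal of a Noetherian ring $A$, with symbolic powers
$Q^{(n)}=Q^nA_Q\cap A$. The graded ring
\[
R_s(Q)=\bigoplus_{n\ge0}Q^{(n)}t^n\subset A[t]
\]
is the \emph{symbolic Rees algebra} of $Q$. Cowsik~\cite{Cowsik} asked whether it
is Noetherian when $A$ is a polynomial ring over a field.

A basic test case is the ideal $\gp_K(a,b,c)\subset S=K[x,y,z]$ of the curve
$(T^a,T^b,T^c)$, where $K$ is a field and $a,b,c$ are pairwise coprime positive
integers. Such an ideal is a \emph{space monomial prime}, and its \emph{degree} is
$\min\{a,b,c\}$. Huneke~\cite{Hu} found a criterion for its symbolic Rees algebra
to be Noetherian. Cutkosky~\cite{C} interpreted the problem on the blow-up of the
weighted projective plane $\mathbb P(a,b,c)$ at a general point, and proved finite
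generation in degrees $1,2,3,4$ and $6$. Goto, Nishida and Watanabe~\cite{GNW} gave
the first non-Noetherian examples, in characteristic $0$. The toric method of
Gonz\'alez and Karu~\cite{GK} gave many more, starting in degree $7$.

Degree $5$ was studied by Srinivasan~\cite{S} and by Gonz\'alez-Anaya, Gonz\'alez
and Karu~\cite{GGK2}, who proved finite generation in various ranges of $c/b$.
Recently Kurano~\cite{Ku} showed that $R_s(\gp_K(5,103,169))$ is not Noetherian in
characteristic $0$, by a large computation in characteristic $2$. This seems to be
the only known example of degree $5$, and he notes that he knows of none of
degree $8$. We determine all the degrees in which finite generation can fail.

\begin{Theorem}\label{main}
Let $K$ be a field of characteristic $0$ and $a$ a positive integer. All space
monomial primes of degree $a$ have Noetherian symbolic Rees algebras if and only if
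$a\in\{1,2,3,4,6\}$. For every other $a$, the pairs $(b,c)$ such that
$\gp_K(a,b,c)$ has degree $a$ and $R_s(\gp_K(a,b,c))$ is not Noetherian have
positive lower density in $\bZ_{>0}^2$.
\end{Theorem}

The difficult degrees are $5$ and $8$, and there we prove much more. Put
\begin{align*}
\lambda_1&=\tfrac{7+2\sqrt{10}}9=1.48050\ldots,&
\lambda_2&=\tfrac{201+7\sqrt{785}}{242}=1.64101\ldots,\\
\lambda_3&=\tfrac{31-3\sqrt{85}}2=1.67068\ldots,&
\lambda_4&=\tfrac{13+4\sqrt{10}}9=2.84990\ldots.
\end{align*}

\begin{Theorem}\label{five}
Let $K$ have characteristic $0$ and let $5,b,c$ be pairwise coprime. Interchanging
$b$ and $c$ if necessary, assume $c\not\equiv2b\pmod5$.
\begin{enumerate}
\item $R_s(\gp_K(5,b,c))$ is Noetherian unless $c\equiv3b\pmod 5$ and
\[
c/b\in\left(\tfrac{34}{23},\tfrac{132}{89}\right)\cup
\left(\tfrac{18}{11},\tfrac{82}{49}\right).
\]
\item It is not Noetherian if $c\equiv3b\pmod5$ and $c/b$ lies in one of
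\[
\left(\tfrac{34}{23},\lambda_1\right),\
\left(\tfrac{2401}{1620},\tfrac{132}{89}\right),\
\left(\tfrac{18}{11},\lambda_2\right),\
\left(\tfrac{1125}{676},\tfrac{676}{405}\right),\
\left(\lambda_3,\tfrac{82}{49}\right).
\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{eight}
Let $K$ have characteristic $0$ and let $8,b,c$ be pairwise coprime with $b\le c$.
\begin{enumerate}
\item $R_s(\gp_K(8,b,c))$ is Noetherian unless $c\equiv5b\pmod8$ and
$\frac{105}{37}<\frac cb<\frac{203}{71}$.
\item It is not Noetherian if $c\equiv5b\pmod8$ and
$c/b\in\left(\frac{105}{37},\lambda_4\right)\cup
\left(\frac{1849}{648},\frac{203}{71}\right)$.
\end{enumerate}
\end{Theorem}

By the parts (2), none of the six endpoints in the parts (1) can be improved. The
triples
\[
(5,56,83),\quad(5,64,107),\quad(5,102,151),\quad(8,41,117),\quad(8,89,253)
\]
are new non-Noetherian examples. Kurano's triple belongs to the interval
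$(\frac{18}{11},\lambda_2)$. No computer is needed for the proofs.

These theorems fall short of a complete classification in degrees $5$ and $8$. They
leave out three intervals of total length less than $0.027$ in degree $5$, and one
of length less than $0.004$ in degree $8$. One cannot simply extend the parts (2)
over these intervals, because $R_s(\gp_K(5,26,43))$ is Noetherian
(Proposition~\ref{isolated}). Our method needs a negative curve, and it is suspected
in \cite{GGK2} that for most of the remaining ratios in degree $5$ there is none.

The negative curves we use come from earlier work. The polynomials $f_{18}$ and
$g_9$ below define the curves found by Kurano and Matsuoka~\cite{KM} for
$(5,33,49)$ and $(8,15,43)$. The formulas for $f_2,f_3,f_4,f_7,f_9,f_{15}$ are
characteristic $0$ versions of those in \cite{Ku}. The paper \cite{GGK2} catalogues
negative curves as the weights vary and obtains finite generation from pairs of
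neighboring ones. Producing new curves by dividing a binomial in old ones is a
technique of \cite{GGK1,GGK2}.

In Section~2 we develop an intersection formula and construct the polynomials we
need. Section~3 proves the parts (1) of Theorems~\ref{five} and~\ref{eight}, and
Section~4 proves the parts (2). There we subtract a product of known polynomials
from a hypothetical partner of the negative curve, and show that the difference is
divisible by a power of the curve too high for its Newton polygon. Section~5
completes the proof of Theorem~\ref{main}.

\section{Negative curves}

Finite generation is unaffected by field extensions, so we assume $K=\mathbb C$.
Put $R=R_s(\gp_K(a,b,c))$ and $\rho=c/b$, and choose $u$ with
$c\equiv ub\pmod a$. The \emph{weight} of $y^iz^j$ is $i+uj\in\bZ/a\bZ$. A nonzero
element of $K[y,z]$ is a \emph{semi-invariant} if all its monomials have the same
weight, and an \emph{invariant} if that weight is $0$. Let $M\subset\bZ^2$ be the
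lattice of exponents of weight $0$. The multiplicity $m(h)$ of a semi-invariant $h$
at $(1,1)$ is also its multiplicity at each of the $a$ points $(\zeta,\zeta^u)$,
$\zeta^a=1$.

We regard $\nu\in\mathbb R^2$ as a linear form on exponents. Let $\nu(h)$ be its
maximum on the support of $h$, and $\ini_\nu(h)$ the sum of the terms attaining it.
For $\nu=(1,\theta)$ with $\theta>0$ we write $d_\theta(h)$ and $\ini_\theta(h)$,
and call $\theta$ the \emph{slope}.

Grade $S$ by giving $x,y,z$ the degrees $a,b,c$. Setting $x=1$ identifies the
homogeneous elements not divisible by $x$ with the semi-invariants. The element
corresponding to $h$ has degree $b\,d_\rho(h)$, and it lies in
$\gp_K(a,b,c)^{(r)}$ if and only if $m(h)\ge r$. Huneke's criterion
(\cite{Hu}; see \cite[Proposition~2.1]{Ku}) therefore reads as follows. Coprime
semi-invariants $g,h$ of positive multiplicity satisfy
\begin{equation}\label{bezout}
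d_\rho(g)\,d_\rho(h)\ge a\rho\,m(g)\,m(h),
\end{equation}
and $R$ is Noetherian if and only if equality holds for some such $g,h$. In case of
equality we say that $g,h$ satisfy \emph{Huneke's condition}.

We call a semi-invariant $f$ with $m(f)>0$ \emph{prime} if it is not a product of
two nonconstant semi-invariants. Then $f$ is reduced, and the $a$th roots of unity
permute its components transitively. A prime $f$ is a \emph{negative curve} if
$d_\rho(f)^2<a\rho\,m(f)^2$.

An edge of the Newton polygon of a prime $f$ is \emph{at infinity} if its outer
normal has a positive entry. Let $N(f)$ be the set of outer normals of these edges,
each scaled to have the same Euclidean length as its edge. For a semi-invariant $h$
put
\[
[f,h]=\sum_{\nu\in N(f)}\nu(h)-a\,m(f)\,m(h).
\]
Clearly $[f,h_1h_2]=[f,h_1]+[f,h_2]$. We write $i_0(f,h)$ for the intersection
multiplicity at the origin.

\begin{Lemma}\label{basic}
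Let $f$ be prime, and let $h,h_1,h_2$ be semi-invariants not divisible by $f$.
\begin{enumerate}
\item $[f,h]\ge i_0(f,h)\ge0$.
\item For every $\theta>0$ we have
$d_\theta(f)d_\theta(h)\ge a\theta\,m(f)m(h)$. Suppose that equality holds, and put
$d=d_\theta(h)$. Then $[f,h]=0$, and each $\nu\in N(f)$ has the same maximum on the
support of $h$ as on the triangle with vertices $(0,0)$, $(d,0)$, $(0,d/\theta)$.
\item Suppose that $h_1,h_2$ have the same weight and multiplicity, that
$\nu(h_1)=\nu(h_2)$ for all $\nu\in N(f)$, and that $[f,h_1]=0$. Then $f$ divides
$h_1-\kappa h_2$ for some $\kappa\in K^\times$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the places $P$ of the curve $f=0$. If $P$ is at infinity, put
$\nu_P=(-\ord_Py,-\ord_Pz)$, so that $\ord_Ph\ge-\nu_P(h)$. By the Newton--Puiseux
theorem, each $\nu_P$ is a positive multiple of some $\nu\in N(f)$, and those
belonging to $\nu$ add up to $\nu$. If $P$ lies over a point $(\zeta,\zeta^u)$ and
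$e_P$ is the multiplicity of the branch, then $\ord_Ph\ge e_Pm(h)$. These $e_P$ add
up to $a\,m(f)$. At the other places $\ord_Ph\ge0$. Since $\sum_P\ord_Ph=0$, we
get (1).

In (3), all these inequalities are equalities for both $h_1$ and $h_2$. Hence
$h_1/h_2$ is a nonzero constant on each component. It has weight $0$, so the
constants agree.

The edges at infinity form a path from the $i$-axis to the $j$-axis. Let
$(i_1,j_1)$ be a vertex of this path at which $i+\theta j$ is maximal. On the
triangle in (2), the maxima of the normals of the edges before this vertex add up
to $dj_1$, and those of the edges after it add up to $di_1/\theta$. The total is
$d\,d_\theta(f)/\theta$. Thus (2) follows from (1).
\end{proof}

The next lemma is well known; compare \cite[Remark~2.4]{Ku}.

\begin{Lemma}\label{partner}
If $f$ is a negative curve and $R$ is Noetherian, then there is $g$ such that $f,g$
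satisfy Huneke's condition.
\end{Lemma}

\begin{proof}
Put $\mu(h)=d_\rho(h)/m(h)$. Let $g',g$ satisfy Huneke's condition, with
$f\nmid g$. Then $\mu(f)\mu(g)\ge a\rho=\mu(g')\mu(g)$. Write $g'=f^kh$ with
$f\nmid h$. By Lemma~\ref{basic}\,(2) we have
$d_\rho(h)\ge a\rho\,m(h)/\mu(f)\ge\mu(f)m(h)$, so $\mu(g')\ge\mu(f)$. Hence
$\mu(f)\mu(g)=a\rho$.
\end{proof}

\begin{Lemma}\label{count}
Let $f$ be prime with $d_\theta(f)^2>a\theta\,m(f)^2$, and let
$d\cdot d_\theta(f)=a\theta\,r\,m(f)$ with $r$ a positive integer. Suppose that the
triangle $i,j\ge0$, $i+\theta j\le d$ contains more than $r(r+1)/2$ points of $M$.
Then there is an invariant $g$ with $f\nmid g$, $d_\theta(g)=d$ and $m(g)=r$.
\end{Lemma}

\begin{proof}
By linear algebra there is an invariant $g$ with $d_\theta(g)\le d$ and
$m(g)\ge r$. Write $g=f^kh$ with $f\nmid h$. Then
\[
0\le d_\theta(f)d_\theta(h)-a\theta\,m(f)m(h)
\le-k\bigl(d_\theta(f)^2-a\theta\,m(f)^2\bigr).
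\]
So $k=0$ and equality holds throughout.
\end{proof}

From now on the letter $f$ with a subscript refers to the case $(a,u)=(5,3)$, and
the letter $g$ with a subscript to the case $(a,u)=(8,5)$. Put
\begin{align*}
f_1&=y^3-z,& f_1'&=z^2-y,& f_2&=1+y^5+yz^3-3y^2z,\\
g_1&=y^5-z,& g_1'&=z^2-y^2,& g_2&=1+y^8+yz^3-3y^3z,
\end{align*}
and
\begin{align*}
f_3&=(y^2z-1)f_2-f_1f_1'^2=y^7z+z^5-y^4z^2-2y^5-3yz^3+5y^2z-1,\\
g_3&=y(y^3z-1)g_2-g_1g_1'^2=y^{12}z+z^5-y^7z^2-2y^9-3y^2z^3+5y^4z-y,\\
f_4&=f_1'f_3-f_1^2f_2\\
&=z^7-y^{11}+4y^8z+y^4z^4-8y^5z^2-5yz^5+11y^2z^3+y^6-3y^3z-2z^2+y.
\end{align*}
Direct differentiation gives $m(f_2)=m(g_2)=2$. In the next proposition, $*$ stands
for a nonzero constant.

\begin{Proposition}\label{polys}
There are semi-invariants with the following initial forms, the multiplicity of
each being its subscript.
\[
\begin{array}{c|c|c||c|c|c}
&\theta&\ini_\theta&&\theta&\ini_\theta\\ \hline
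f_3&7/4&y^7z+z^5& f_{25}&34/23&*y^{68}+*z^{46}\\
f_4&11/7&z^7-y^{11}& f_{26}&5/3&*y^{75}+\cdots+*z^{45}\\
f_6&3/2&y^{15}z+z^{11}& f_{49}&132/89&*y^{132}z+*z^{90}\\
f_7&18/11&y^{20}+y^2z^{11}& g_3&3&y^{12}z+z^5\\
f_9&5/3&y^{26}-yz^{15}& g_5&3&*y^{24}+\cdots+*z^8\\
f_{11}&3/2&*y^{30}+\cdots+*z^{20}& g_9&43/15&*y^{43}+*z^{15}\\
f_{15}&18/11&-y^{43}-2y^{25}z^{11}& g_{22}&105/37&*y^{105}+*z^{37}\\
f_{18}&49/33&*y^{49}+*z^{33}& g_{43}&203/71&*y^{203}z+*z^{72}
\end{array}
\]
Moreover $f_{15}$ contains the term $z^{26}$, and $d_{5/3}(f_{15})=130/3$. The
polynomials $f_2,f_3,f_7,f_{18},f_{26},g_2,g_9$ are prime. The first three and
$g_2$ have two edges at infinity, with the following normals, and each of these four
satisfies $[f,f]=-a$.
\[
\begin{array}{c|cccc}
&f_2&f_3&f_7&g_2\\ \hline
\nu_1&(3,4)&(1,-2)&(11,18)&(3,7)\\
\nu_2&(-3,1)&(4,7)&(-1,2)&(-3,1)
\end{array}
\]
\end{Proposition}

\begin{proof}
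Each construction gives multiplicity at least the subscript. For $f_{26}$, equality
is part of Lemma~\ref{count}. For the others it follows, as soon as the initial form
is known, from Lemma~\ref{basic}\,(2) applied to $f_2$ or $g_2$ at the listed slope.
Note that $f_2$ and $g_2$ divide none of them, since their initial form $yz^3$ at
these slopes does not divide a form containing a power of a single variable.

\emph{Explicit formulas.} Put
\begin{align*}
f_6&=f_1'^2f_4+f_1f_2f_3,& f_7&=f_2^2f_3-f_1^3f_4,\\
f_9&=f_1^2f_7-f_2f_3f_4,& f_{15}&=f_3f_4^3-f_1f_7^2.
\end{align*}
In the first three formulas, the initial forms of the two products at the listed
slope are multiples of $y^{11}z^4$, $y^9z^7$ and $y^8z^{11}$ respectively, and they
cancel. The monomials of the same weight and of the next lower degree are the two
listed ones. Their coefficients are read off from the terms of highest degree in $y$
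and in $z$. We also see that $f_6$ has degree $15$ in $y$, so
$\ini_\theta(f_6)=y^{15}z$ for $\theta<3/2$.

Next, $\ini_{18/11}(f_{15})=y^7z^{22}-y^3(y^{20}+y^2z^{11})^2$, and $z^{26}$ occurs
only in $f_3f_4^3$. At slope $5/3$ both products have the initial form $y^7z^{22}$,
so $3i+5j\le130$ on the support of $f_{15}$.

We have $f_7(0,z)=z^{10}-z^5-1$. The points of $M$ with $i,j\ge0$ and
$11i+18j\le220$ all satisfy $-i+2j\le20$. So the Newton polygon of $f_7$ has the
vertices $(0,0),(20,0),(2,11),(0,10)$. This gives the table of normals and the
equality $[f,f]=-a$. Each of the four polygons has a primitive edge such that no
nontrivial positive combination of the other edge vectors is zero. Hence it is not a
nontrivial Minkowski sum of lattice polygons, and the polynomial is irreducible.

\emph{Counting.} Apply Lemma~\ref{count} with
\[
(f,\theta,d,r)=(f_2,\tfrac32,30,11),\quad(f_3,\tfrac53,75,26),\quad(g_2,3,24,5).
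\]
By Pick's formula the triangles contain $67$, $352$ and $16$ points of $M$. We
obtain $f_{11},f_{26},g_5$, and Lemma~\ref{basic}\,(2) shows that they contain both
listed monomials. A nonconstant proper semi-invariant factor $h$ of one of them
would satisfy $[f,h]=0$. The extreme monomials of its initial form would be
$y^{15},z^{10}$ for $f_{11}$; $y^{25k},z^{15k}$ with $k=1,2$ for $f_{26}$; and
$y^{12},z^4$ for $g_5$. This gives $10m(h)=55$, $15m(h)=130k$ or $16m(h)=40$, which
is absurd. So the three polynomials are prime.

\emph{Division.} By Lemma~\ref{basic}\,(3), suitable nonzero constants $\kappa$,
depending on the formula, make the following quotients polynomials:
\begin{align*}
f_{18}&=\frac{f_{11}^2-\kappa f_2^{11}}{f_4},&
f_{25}&=\frac{f_{18}^2-\kappa f_2^{15}f_6}{f_{11}},&
f_{49}&=\frac{f_2^{30}-\kappa f_{18}^3f_6}{f_{11}},\\
g_9&=\frac{g_5^2-\kappa g_2^5}{g_1},&
g_{22}&=\frac{g_9^3-\kappa g_2^{12}g_3}{g_5},&
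g_{43}&=\frac{g_2^{24}-\kappa g_9^5g_3}{g_5}.
\end{align*}
Indeed, $f_4$ and $g_1$ are prime because their initial forms are irreducible. In
each numerator the two products have the same weight and multiplicity. Each
denominator $f$ has a single normal $\nu$, and the values
\[
\begin{array}{c|c|l}
f&\nu&\\ \hline
f_4&(7,11)&\nu(f_2)=40,\ \nu(f_{11})=220\\
f_{11}&(20,30)&\nu(f_2)=110,\ \nu(f_6)=330,\ \nu(f_{18})=990\\
g_1&(1,5)&\nu(g_2)=16,\ \nu(g_5)=40\\
g_5&(8,24)&\nu(g_2)=80,\ \nu(g_3)=120,\ \nu(g_9)=360
\end{array}
\]
show that $[f,h]=0$ for each factor $h$ in the numerator. Comparing $\nu$-initial
forms shows that $f\nmid h$. At the slope listed for the quotient, every polynomial
in the formula has a monomial initial form, and the two products contribute distinct
monomials of equal degree. This gives the listed initial forms. Those of $f_{18}$
and $g_9$ are irreducible, so these two polynomials are prime.
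\end{proof}

\section{Huneke's condition}

In this section we prove Theorem~\ref{five}\,(1) and Theorem~\ref{eight}\,(1). For
most values of $\rho$ we can write down a pair satisfying Huneke's condition:
\[
\begin{array}{c|c||c|c}
\multicolumn{2}{c||}{(a,u)=(5,3)}&\multicolumn{2}{c}{(a,u)=(8,5)}\\ \hline
(0,1/2]&f_1',\ z^5-1&[1,7/3]&g_1',\ g_2\\
{[1/2,4/3]}&f_1',\ f_2&[203/71,43/15]&g_{43},\ g_9\\
{[132/89,49/33]}&f_{49},\ f_{18}&[43/15,3]&g_9,\ g_5\\
{[49/33,3/2]}&f_{18},\ f_{11}&[3,5]&g_5,\ g_1\\
{[3/2,11/7]}&f_{11},\ f_4&[5,\infty)&g_1,\ y^8-1\\
{[11/7,18/11]}&f_4,\ f_7&&\\
{[7/4,3]}&f_3,\ f_1&&\\
{[3,\infty)}&f_1,\ y^5-1&&
\end{array}
\]
At a slope inside the interval, one member of the pair has a power of $y$ as initial
form and the other a power of $z$. So they are coprime, and equality in
\eqref{bezout} is read off from the exponents.

If $u=1$, we may assume $\rho\ge1$ and use $z-y$, $y^a-1$. Let $(a,u)=(8,3)$. For
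$\rho\ge3$ we use $y^3-z$, $y^8-1$. For $1\le\rho\le3$ we use $y^3-z$ and the
invariant given by Lemma~\ref{count} with $(f,\theta,d,r)=(y^3-z,1,8,3)$. Here the
triangle contains $7$ points of $M$.

There remain the case $u=-1$ and the three ranges
\begin{equation}\label{ranges}
\tfrac43<\rho\le\tfrac{34}{23},\qquad\tfrac{82}{49}\le\rho<\tfrac74
\qquad(a=5),\qquad\quad
\tfrac73<\rho\le\tfrac{105}{37}\qquad(a=8).
\end{equation}
In these ranges $f_2$, $f_3$ and $g_2$, respectively, are negative curves.

Let $Y$ be the blow-up of $\operatorname{Proj}S$ at the point given by
$\gp_K(a,b,c)$. Let $E$ be the exceptional curve and $H$ the pullback of $\oo(1)$,
so that $K_Y\sim-(a+b+c)H+E$. Let $C$ be the proper transform of a negative curve
$f$. Then $C$ and $E$ span the cone of curves. Choose a nef Cartier divisor
$D=dH-rE$ with $d,r>0$ and $D\cdot C=0$. Let $\sigma:\tilde Y\to Y$ be a resolution
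and $W=\sigma^{-1}(C)$. Let $\Omega$ be the space of rational $2$-forms on
$\tilde Y$ that are regular outside $W$. It is contained in
$\bigcup_nH^0(K_Y+nC)$.

The following lemma is a variant of an argument of Artin~\cite{Ar}. Thickenings of
$C$ are used in a related way in \cite[Section~3]{Ku}.

\begin{Lemma}\label{artin}
Suppose that $\Omega=H^0(K_{\tilde Y}+Z_0)$ for a divisor $Z_0\ge0$ supported on
$W$, that $H^1(Z_0,\bZ)=0$, and that $\oo(\sigma^*D)|_{Z_0}$ is trivial. Then $R$ is
Noetherian. In particular, $R$ is Noetherian if $\Omega=0$.
\end{Lemma}

\begin{proof}
Let $Z\ge Z_0$ be supported on $W$. Since $\tilde Y$ is rational, $H^1(\oo_Z)$ is
dual to $H^0(K_{\tilde Y}+Z)=\Omega$. So $H^1(\oo_Z)\to H^1(\oo_{Z_0})$ is
bijective. The bundle $\oo(\sigma^*D)|_Z$ has degree $0$ on every component. By the
exponential sequence it equals $\exp\xi$ for some $\xi\in H^1(\oo_Z)$. The image of
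$\xi$ in $H^1(\oo_{Z_0})$ comes from $H^1(Z_0,\bZ)=0$. Hence $\xi=0$, and
$\oo(\sigma^*D)|_Z$ is trivial.

Choose $l,n>0$ such that $nC$ is Cartier and $lD-nC$ is ample. For large $k$ the
divisor $Z=\sigma^*(knC)$ satisfies $Z\ge Z_0$. Moreover
$H^1(\oo(\sigma^*(klD)-Z))=0$, by Serre vanishing and because $Y$ has rational
singularities. So a nowhere vanishing section on $Z$ lifts to a section of $klD$.
This section and $f$ satisfy Huneke's condition.
\end{proof}

Let $u=-1$. If $(b+c)^2\ge abc$, we use Cutkosky's theorem~\cite{C} that $R$ is
Noetherian when $(a+b+c)^2>abc$. Otherwise $yz-1$ is a negative curve and
$K_Y+nC\sim(n-1)C-aH$. This class has negative intersection with $D$, so
$\Omega=0$ and $R$ is Noetherian.

We turn to the ranges \eqref{ranges}. As $H^0(K_Y)=0$, a nonzero element of $\Omega$
has the form $h\,dy\wedge dz/f^n$ with $n\ge1$ and $f\nmid h$. Here $yzh$ is an
invariant, and
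\begin{equation}\label{form}
d_\rho(yzh)<n\,d_\rho(f),\qquad m(h)\ge n\,m(f)-1.
\end{equation}

\begin{Lemma}\label{forms}
In the ranges \eqref{ranges}, such a form can exist only if $f=g_2$ and $n=4$.
\end{Lemma}

\begin{proof}
Put $k=n-1$. Let $v$ be the common vertex of the two edges of $f$ at infinity. Let
$nv+(\alpha,-\beta)$ and $nv+(-\alpha',\beta')$ be exponents of $yzh$ at which
$\nu_1$ and $\nu_2$, respectively, are maximal. They lie in $M$ and have positive
coordinates. By \eqref{form}, $\alpha<\rho\beta$ and $\rho\beta'<\alpha'$. Define
integers $s,t$ by
\[
as=\nu_1(\alpha,-\beta),\qquad at=\nu_2(-\alpha',\beta').
\]
In all three cases $(\nu_1+\nu_2)(1,1)=a(m(f)-1)$ and $[f,f]=-a$. Hence
$0\le[f,h]\le a(s+t-k)$, that is,
\begin{equation}\label{stk}
s+t\ge k.
\end{equation}

For $f_2$ and $g_2$ we have $v=(1,3)$. So $\beta\le3k+2$ and $\alpha'\le k$, and
$\beta\equiv s\pmod3$. If $\epsilon\in\{0,1,2\}$ is the residue of $s$, then
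\[
as<(3\rho-a+1)(3k+\epsilon),\qquad at<(3+1/\rho)k.
\]
For $f_3$ we have $v=(7,1)$. So $\beta\le k$ and $\alpha'\le7k+6$, and
$\alpha'\equiv4t\pmod7$. If $\epsilon\in\{0,\dots,6\}$ is the residue of $4t$, then
\[
5s<(2+\rho)k,\qquad5t<(7/\rho-4)(7k+\epsilon).
\]
We split each range in two and insert the endpoints. The two sides of the inequality
containing $\epsilon$ then become integers that are congruent modulo $3$
(modulo $7$ for $f_3$), so they differ by at least this modulus. We obtain:
\[
\begin{array}{c|c|l|l}
f_2&4/3<\rho\le19/13&13s<3k&4t<3k\\
g_2&7/3<\rho\le19/7&7s<3k&7t<3k\\
f_3&32/19\le\rho<7/4&32t<7k&4s<3k\\
f_2&19/13\le\rho\le34/23&23s\le6k+1&19t<14k\\
f_3&82/49\le\rho\le32/19&82t\le21k+11&19s<14k\\
g_2&19/7\le\rho\le105/37&37s\le21k+7\epsilon-3&19t<8k
\end{array}
\]
The first three rows contradict \eqref{stk}. In the last three rows, \eqref{stk} and
the last column show that the integer $w=19s-5k$, $19t-5k$, $19s-11k$, respectively,
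is positive.

The fourth row gives $k+23w\le19$, which is impossible. The fifth gives
$11k+82w\le209$ with $k\equiv15w\pmod{19}$, which is also impossible. The sixth
gives
\[
8k+37w\le19(7\epsilon-3)\le209,\qquad k\equiv12w\pmod{19}.
\]
So $(w,k)$ is $(1,12)$, $(2,5)$ or $(5,3)$. In the first two cases $(s,\epsilon)$ is
$(7,1)$ or $(3,0)$, and the inequality fails. Thus $k=3$.
\end{proof}

For $a=5$ we conclude that $\Omega=0$, and Theorem~\ref{five}\,(1) is proved.

Let $a=8$ and $f=g_2$. We take $\tilde Y$ to be the blow-up of a toric resolution
whose fan contains the edge normals of $g_1,g_2,g_5$. Write $B_\nu$ for the toric
boundary divisor with outer normal $\nu$. The Newton polygon of $g_2$ has one
interior point in $M$, and $m(g_2)=2$, so the proper transform of $C$ is a smooth
rational curve. It meets $B_{\nu_1}$ and $B_{\nu_2}$ once each, and it misses the
curves over the origin. So $W$ consists of two toric chains joined by this curve, and
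is a tree of smooth rational curves. By Lemma~\ref{forms} there is a smallest
$Z_0\ge0$ with $\Omega=H^0(K_{\tilde Y}+Z_0)$. It is supported on $W$, so
$H^1(Z_0,\bZ)=0$.

Let $h\,dy\wedge dz/g_2^4\in\Omega$. An exponent $(i,j)$ of $yzh$ satisfies $i\ge1$
and $i+\rho j<4+12\rho$. Since $(1,13)\notin M$, this forces $j\le12$. Hence
$d_\theta(yzh)<4+12\theta=4d_\theta(g_2)$ for all $\theta\ge\rho$. The form
$dy\wedge dz/yz$ has simple poles along the toric boundary. Therefore no
$B_{(1,\theta)}$ with $\theta\ge\rho$ is a component of $Z_0$.

Let $\Delta$ be the triangle of $dH$, with vertices $(0,0),(p,0),(0,q)$. The equation
$D\cdot C=0$ says $3p+q=16r$. Replacing $D$ by a multiple, we can write
\[
(p,q,r)=\beta(24,8,5)-\alpha(5,1,1),\qquad\alpha,\beta\in8\bZ.
\]
Let $C_1,C_5$ be the proper transforms of $g_1=0$ and $g_5=0$. The divisor of
$g_5^\beta/g_1^\alpha$ gives
\[
\sigma^*D\sim\beta C_5-\alpha C_1+
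\sum_\nu\Bigl(\max_\Delta\nu-\beta\nu(g_5)+\alpha\nu(g_1)\Bigr)B_\nu.
\]
The coefficient of $B_\nu$ vanishes unless $B_\nu$ lies over the origin or $\nu$ is
a positive multiple of $(1,\theta)$ with $\rho<\theta<5$. Such a $B_\nu$ is disjoint
from $Z_0$. The curves $C_1$ and $C_5$ are also disjoint from $Z_0$. Indeed
$[g_2,g_1]=[g_2,g_5]=0$, and at infinity they meet only $B_{(1,5)}$ and $B_{(1,3)}$.
So $\oo(\sigma^*D)|_{Z_0}$ is trivial, and Lemma~\ref{artin} completes the proof of
Theorem~\ref{eight}\,(1).

We end this section with an example not covered by Theorem~\ref{five}.

\begin{Proposition}\label{isolated}
$R_s(\gp_K(5,26,43))$ is Noetherian.
\end{Proposition}

\begin{proof}
Keep only the terms on which $26i+43j$ is within $5$ of its maximum. Then
$f_1,f_3,f_4,f_7,f_9,f_{15}$ become
\[
y^3,\quad y^7z,\quad z^7,\quad y^2z^{11}+y^{20},\quad y^{26}-yz^{15},\quad
-2y^{25}z^{11}-y^{43}+z^{26}.
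\]
Hence $f_1f_{15}+2f_7f_9$ and $f_4^2f_{15}+2f_3^3f_7^2$ have the coprime initial
forms $y^{46}-y^3z^{26}$ and $z^{40}+3y^{43}z^{14}$ at slope $\rho=43/26$. Their
multiplicities are at least $16$ and $23$, and
$46\cdot40\rho=5\rho\cdot16\cdot23$. So they satisfy Huneke's condition.
\end{proof}

\section{The proof of infinite generation}

We now prove Theorem~\ref{five}\,(2) and Theorem~\ref{eight}\,(2). On the five
intervals of the former, the polynomials $f_2,f_{18},f_7,f_{26},f_3$, in this order,
are negative curves. On the two intervals of the latter, $g_2$ and $g_9$ are
negative curves. Let $f$ be the negative curve, and assume that $R$ is Noetherian.

By Lemma~\ref{partner} there is $g$ such that $f,g$ satisfy Huneke's condition. We
may replace $g$ by any power. By Lemma~\ref{basic}\,(2) we have $[f,g]=0$. If $f$ is
$f_2,f_3,f_7$ or $g_2$, the same lemma shows that $g$ contains monomials $y^p$ and
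$z^q$ with $p=\rho q=d_\rho(g)$, and that these are its initial monomials for
$\nu_1$ and $\nu_2$.

In the first five cases below we choose $h_1,h_2$ as in Lemma~\ref{basic}\,(3) and
check that $h=h_1-\kappa h_2$ is not zero. Let $f^k$ be the highest power of $f$
dividing $h$, so that $k\ge1$. For $\nu\in N(f)$ define the integer $o_\nu\ge0$ by
$\nu(h)=\nu(h_1)-ao_\nu$. Since $m(h)\ge m(h_1)$, Lemma~\ref{basic}\,(1) gives
\begin{equation}\label{A}
0\le i_0(f,h/f^k)\le[f,h/f^k]\le-k[f,f]-a\sum_\nu o_\nu.
\end{equation}
When $f$ has two edges at infinity, this implies
\begin{equation}\label{B}
o_1+o_2\le k,\qquad\text{where }o_1=o_{\nu_1},\ o_2=o_{\nu_2}.
\end{equation}
On the other hand $\ini_\nu(f)^k$ divides $\ini_\nu(h)$. So if a convex region
contains the supports of $h_1$ and $h_2$, then
\begin{equation}\label{C}
\begin{gathered}
\text{the line $\nu=\nu(h_1)-ao_\nu$ contains at least $k+1$ lattice points}\\
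\text{of this region having the weight of $h$.}
\end{gathered}
\end{equation}

\subsection*{Case 1: $a=5$ and $18/11<\rho<\lambda_2$}
This case contains the theorem of \cite{Ku}. Here $f=f_7$ and $11p+2q=35m(g)$. The
integers
\[
\alpha=3q-5m(g)=\frac{19q-11p}7,\qquad\beta=7m(g)-4q=\frac{11p-18q}5
\]
are positive. Put $h_1=g$ and $h_2=f_4^\alpha f_3^\beta$. Then $h_2$ contains $z^q$,
and
\[
m(h_2)=m(g),\qquad\nu_1(h_2)=126\alpha+95\beta=11p,\qquad\nu_2(h_2)=2q.
\]
So Lemma~\ref{basic}\,(3) applies. The $\nu_1$-initial monomials of $h_1$ and $h_2$
are $y^p$ and $y^{7\beta}z^{7\alpha+\beta}$. They differ, so $\ini_{\nu_1}(h)$ is a
binomial. In characteristic $0$ a binomial has no repeated factor other than $y$ and
$z$. Hence $k=1$, and $o_2\le1$ by \eqref{B}.

Both supports lie in the region $i\ge0$, $4i+7j\le7q$. The line with $o_2=0$
contains only the lattice point $(0,q)$ of this region, and the line with $o_2=1$
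contains only $(1,q-2)$. This contradicts \eqref{C}.

\subsection*{Case 2: $a=5$ and $34/23<\rho<\lambda_1$}
Here $f=f_2$ and $3p+q=10m(g)$. Since $34/23<\rho<49/33$, we may assume
$(p,q)=\alpha(68,46)+\beta(49,33)$ with positive integers $\alpha,\beta$. Put
$h_1=f_{25}^\alpha f_{18}^\beta$ and $h_2=g$. Both contain $y^p$ and $z^q$, they have
the same multiplicity, and they are supported in the region
\[
i,j\ge0,\qquad23i+34j\le23p,\qquad33i+49j\le49q.
\]
The monomial $y^{p-68}z^{46}$ occurs in $\ini_{34/23}(h_1)$, because $\alpha\ne0$ in
$K$. It does not occur in $g$, because $\rho>34/23$. So $h\ne0$ and $o_1\le4$.

The lattice points in \eqref{C} for $\nu_2$ satisfy $0\le i\le49o_2/36$. Thus
$k\le49o_2/36$, and \eqref{B} gives $k\ge49o_1/13$. The lattice points for $\nu_1$
satisfy $0\le j\le23o_1/2$ and $j\equiv o_1\pmod3$. For $o_1=0,1,2,3,4$ this gives
$k\le0,3,7,11,15$. Each of these bounds contradicts $k\ge\max\{1,49o_1/13\}$.

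\subsection*{Case 3: $a=8$ and $105/37<\rho<\lambda_4$}
Here $f=g_2$ and $3p+q=16m(g)$. We may assume $(p,q)=\alpha(105,37)+\beta(43,15)$
with positive integers $\alpha,\beta$. Put $h_1=g_{22}^\alpha g_9^\beta$ and
$h_2=g$. The supports lie in the region
\[
i,j\ge0,\qquad37i+105j\le37p,\qquad15i+43j\le43q.
\]
As in Case 2, $h$ contains $y^{p-105}z^{37}$, so $o_1\le7$. For $\nu_2$, \eqref{C}
gives $k\le43o_2/18$. Hence $k\ge43o_1/25$ by \eqref{B}. For $\nu_1$ the lattice
points satisfy $0\le j\le37o_1/7$ and $j\equiv o_1\pmod3$. We obtain the following
contradictory bounds.
\[
\begin{array}{c|cccccccc}
o_1&0&1&2&3&4&5&6&7\\ \hline
k\le&0&1&2&5&6&8&10&12\\
k\ge&1&2&4&6&7&9&11&13
\end{array}
\]

\subsection*{Case 4: $a=5$ and $\lambda_3<\rho<82/49$}
Here $f=f_3$ and $p+7q=15m(g)$. Since $\rho>5/3$, we may assume
\[
(p,q)+\alpha(43,26)=\beta(75,45)=:(P,Q)
\]
with positive integers $\alpha,\beta$. Put $h_1=gf_{15}^\alpha$ and
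$h_2=f_{26}^\beta$. Both contain $y^P$ and $z^Q$, have multiplicity $(P+7Q)/15$, and
are supported in the region
\[
i,j\ge0,\qquad11i+18j\le11P,\qquad i+\rho j\le\rho Q.
\]
The monomial $y^{P-18}z^{11}$ occurs in $\ini_{18/11}(h_1)$ and not in $h_2$. So
$h\ne0$ and $o_1\le8$.

For $\nu_1$, \eqref{C} gives $k\le11o_1/8\le11$. By \eqref{B} we get
$k\ge11o_2/3$, and so $o_2\le3$. For $\nu_2$ there is a single lattice point if
$o_2=0$, which is excluded. If $o_2>0$, the lattice points satisfy $0\le i<82o_2/3$,
because $\rho<82/49$, and $i\equiv4o_2\pmod7$. For $o_2=1,2,3$ this gives
$k\le3,7,10$, which contradicts $k\ge11o_2/3$.

\subsection*{Case 5: $f=f_{18}$ or $f=g_9$}
Here $2401/1620<\rho<132/89$, respectively $1849/648<\rho<203/71$. Put $F=f_{49}$,
respectively $F=g_{43}$. This is an invariant with $[f,F]=0$. The only normal of $f$
is $\nu=(33,49)$, respectively $(15,43)$, and $[f,f]=-3$.

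By Lemma~\ref{basic}\,(2), $\ini_\nu(g)$ is a multiple of some $z^q$ with
$d_\rho(g)=\rho q$. The equation $[f,g]=0$ gives $(q,m(g))=\alpha(90,49)$,
respectively $\alpha(72,43)$, for a positive integer $\alpha$. Put $h_1=F^\alpha$ and
$h_2=g$. The supports lie in the region $i\ge0$, $89i+132j\le132q$, respectively
$i\ge0$, $71i+203j\le203q$. The monomial $y^{132}z^{q-89}$, respectively
$y^{203}z^{q-71}$, occurs in $h_1$ but not in $g$. So $h\ne0$ and $o_\nu\le1$.

The line with $o_\nu=0$ contains just one lattice point of the region, so $o_\nu=1$.
On that line the lattice points have $i\in\{34,83,132\}$, respectively
$i\in\{31,74,117,160,203\}$. Hence $k\le2$, respectively $k\le4$. By \eqref{A},
\[
0\le i_0(f,h/f^k)\le3k-a.
\]
For $a=5$ we get $k=2$ and $i_0\le1$. But $f_{18}$ has weight $4$, so its order at
the origin is at least $2$, and $h/f_{18}^2$ has weight $2$, so it vanishes there.
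For $a=8$ we get $k\in\{3,4\}$ and $i_0\le4$. But $g_9$ has weight $3$, so its order
at the origin is at least $3$, and $h/g_9^k$ has weight $7$ or $4$, so its order is
at least $2$. In both cases we have a contradiction.

\subsection*{Case 6: $a=5$ and $1125/676<\rho<676/405$}
Here $f=f_{26}$ and $N(f)=\{(45,75)\}$. We have $\rho\ne5/3$, because $5\nmid c$.
Write $\ini_{5/3}(f)=y^{75}P(\tau)$, where $\tau=z^{15}/y^{25}$ and $P$ is a cubic
polynomial. We have $[f,f_3]=[f,f_9]=0$. By Lemma~\ref{basic}\,(3), $f$ divides
\[
g^{15}-\kappa f_3^{5m(g)}\qquad\text{and}\qquad f_9^5-\kappa'f_3^{15}
\]
for some $\kappa,\kappa'\ne0$.

By Lemma~\ref{basic}\,(2), $\ini_{5/3}(g)$ is a multiple of a power of $y$ or of
$z$, whereas $\ini_{5/3}(f_3)=y^7z$. So the first polynomial has a binomial initial
form. Hence $P$ has three distinct roots, all of the same absolute value. The second
polynomial shows that $P$ divides $(1-\tau)^5-\kappa'\tau$. Hence $|1-\tau|$ also
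takes the same value at the three roots. Two circles with centers $0$ and $1$ have
at most two common points, so this is impossible.

This completes the proofs of Theorems~\ref{five} and~\ref{eight}.\qed

\section{The other degrees}

For the remaining degrees a binomial negative curve suffices. The obstruction in the
next proof is the simplest case of the method of Gonz\'alez and Karu~\cite{GK}.

\begin{Proposition}\label{binomial}
The algebra $R$ is not Noetherian in the following cases.
\begin{enumerate}
\item There is an integer $t\ge2$ prime to $a$ such that $b\equiv tc\pmod a$ and
\[
\frac1t\left(1+\frac a{2t-r}\right)<\rho<\frac a{t^2},
\]
where $r$ is the remainder of $a$ modulo $t$.
\item $a=12$, $c\equiv5b\pmod{12}$ and $1<\rho<4/3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $f=z^t-y$ and $\ell(i,j)=(ti+j)/a$ in case (1). Put $f=z^3-y^3$ and
$\ell(i,j)=(i+j)/4$ in case (2). Then $f$ is a negative curve, and $\ell$ takes
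integer values on $M$. Suppose that $f,g$ satisfy Huneke's condition, with
$m=m(g)\ge2$. By Lemma~\ref{basic}, $g$ contains $y^p$, where $p=d_\rho(g)$ and
$\ell(p,0)=m$. Also $i_0(f,g)=0$, so $g$ has a nonzero constant term and is an
invariant. On the support of $g$, the function $\ell$ takes values in
$\{0,\dots,m\}$. It takes the value $0$ only at $(0,0)$ and the value $m$ only at
$(p,0)$.

In case (1), an exponent of $g$ with $\ell=m-1$ satisfies $j\equiv t-r\pmod t$ and
$j(t\rho-1)\le a$. So $j=t-r$. In case (2), an exponent with $\ell=1$ equals $(2,2)$.
In both cases there are a level $l\in\{1,\dots,m-1\}$ and a point $v$ off the
$i$-axis such that $v$ is the only possible exponent with $\ell=l$.

Let $L$ be a nonzero linear form vanishing at $v$, and put
\[
\Phi=L\prod_{1\le n\le m-1,\ n\ne l}(\ell-n).
\]
This polynomial has degree $m-1$. It vanishes at every exponent of $g$ except
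$(p,0)$, where it does not vanish. Hence $\Phi(y\partial_y,z\partial_z)g$ is nonzero
at $(1,1)$. This contradicts $m(g)=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $a\in\{1,2,3,4,6\}$ finite generation is Cutkosky's theorem~\cite{C}. It also
follows from the cases $u=\pm1$ of Section~3.

Let $a\ge7$ with $a\ne8,12$. The interval in Proposition~\ref{binomial}\,(1) is
nonempty if and only if
\begin{equation}\label{nonempty}
a(t-r)>t(2t-r).
\end{equation}
This holds whenever $a>t(t+1)$. Let $t$ be the least prime not dividing $a$. Then
$a>t(t+1)$ unless $a\in\{10,18,24,30\}$. For $t\le11$ this is immediate. For
$t\ge13$, Bertrand's postulate gives distinct primes between $t/4$ and $t/2$ and
between $t/2$ and $t$, both of which can be taken greater than $5$, so that
$a>30t^2/8$. For $a=10,18,24,30$, inequality \eqref{nonempty} holds with
$t=3,5,7,7$, respectively.

Together with Proposition~\ref{binomial}\,(2) and Theorems~\ref{five}
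and~\ref{eight}, this shows the following for every $a\notin\{1,2,3,4,6\}$. There are
a unit $u$ modulo $a$ and a nonempty open interval $I$ such that $R$ is not
Noetherian whenever $c\equiv ub\pmod a$ and $c/b\in I$. The coprime pairs $(b,c)$
with $b$ prime to $a$ that satisfy these conditions have positive density, and all
but finitely many of them have $b,c>a$.
\end{proof}

\end{document}
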